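\documentclass{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title{A short computation of cyclotomic $p$-adic double zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of \"Unver's formula for the cyclotomic $p$-adic multi-zeta values of depth two. Besides its differential equation, we only use that the frobenius has bounded Taylor coefficients at the origin. This yields one identity, valid in every depth, from which the formula is read off.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\geq 1$ and $X:=\mathbb{G}_m\setminus\mu_M$. The complex periods of the unipotent fundamental group of $X$ are the cyclotomic multi-zeta values, which are iterated sums twisted by roots of unity \cite[\S5]{DG}. For a prime $p\nmid M$, their crystalline counterparts are the coefficients of certain group-like series $g_1,\dots,g_M$ in non-commuting variables $e_0,\dots,e_M$, which describe the action of frobenius. \"Unver \cite[Theorem 6.4.3]{U2} expressed the coefficient of $e_je_0^{s-1}e_ke_0^{t-1}$ in $g_i$ through $p$-adic limits of iterated sums, for $s,t\geq2$ and distinct $i,j,k$.

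Theorem \ref{main} below is this formula, in the slightly larger range $s\geq1$, $t\geq2$, $i\neq j$, $j\neq k$. Two definitions in the arXiv text of \cite{U2} differ from the way they are used there: one lacks a power of $p$, and the other lacks a subtraction. We follow the usage. Remark \ref{conventions} gives the exact translation, and shows that the formula fails if the subtraction is left out.

Like the earlier computations, ours starts from the differential equation satisfied by the frobenius $g_{\mathcal F}(z)$, a method that goes back to Deligne \cite[\S19.6]{De}. The proof in \cite{U2} goes on to establish a uniform approximation theorem for rigid analytic functions, to evaluate $g_{\mathcal F}$ at $\infty$, and to compare residues there. It then climbs through four families of words, solving the equation in depth three for each of them. The methods of \cite{U3}, \cite{J1} and \cite{J2} reach all depths and give algorithms or different formulas. They rest on the same description of rigid analytic functions, together with a theory of regularized sums or integrals. For $M=1$, Furusho and Jarossay \cite{FJ} found a concise route to another formula. They use Mahler's theorem and the involution $z\mapsto z/(z-1)$, which does not preserve $X$ when $M>1$.

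Our proof has two simplifications. First, the Taylor coefficients $a(n)$ of the frobenius are bounded, so $n\,a(n)\to0$ when $n\to0$ $p$-adically. This replaces the approximation theorem and everything that happens at $\infty$. Second, we solve the recursion on the final letters $e_0$ once, for all words. No special case in depth two has to be treated first, and the equation is never solved in depth three. The iterated sums and the operation $f\mapsto f^{(1)}$ are \"Unver's, and the induction which opens the proof of Proposition \ref{key} follows \cite[\S3.2]{U3}. Interpolation of the Taylor coefficients is also used in \cite{J1}. For a related use of the integrality of frobenius structures, see \cite{BV}.

In \S2 we turn the differential equation into a recursion. In \S3 we define the iterated sums and prove the basic identity. We apply it in \S4 to obtain the values of depth one, and in \S5 to obtain the theorem.

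\section{The differential equation of frobenius}

Let $\zeta$ be a primitive $M$-th root of unity, $K:=\mathbb{Q}_p(\zeta)$, and $q$ the cardinality of the residue field of $K$. Let $\eta$ be the $M$-th root of unity with $\eta^p=\zeta$; thus $\eta^c$ is the $\zeta^{\underline c}$ of \cite{U2}. We write $\alpha[w]$ for the coefficient of a word $w$ in a series $\alpha$. The \emph{depth} of $w$ is the number of its letters other than $e_0$. The indices $i,j,k$ lie in $\{1,\dots,M\}$, and $\mathbb N:=\{1,2,\dots\}$.

\subsection{The crystalline frobenius}
We recall the standard construction \cite[\S\S11, 12, 15, 19.6]{De}, \cite{U1}, with the conventions of \cite{U2}. The canonical de Rham paths identify each torsor of paths on $X/K$ with the group of group-like series in $e_0,\dots,e_M$. The connection is $d-\Omega$, where
\[
\Omega=e_0\frac{dz}{z}+\sum_{1\leq c\leq M}e_c\frac{dz}{z-\zeta^c}.
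\]
Let $t_0$ be the tangent vector $1$ at $0$. By definition, $g_c\in K\langle\langle e_0,\dots,e_M\rangle\rangle$ is the image under the frobenius $F_*$ of the canonical path from $t_0$ to the tangent vector $1$ at $\eta^c$. The frobenius respects composition of paths and multiplies the residue at a tangential basepoint by $p$. So its action on the fundamental group at $t_0$ sends $\Omega$ to
\[
F_*\Omega=p\,e_0\frac{dz}{z}+p\sum_{1\leq c\leq M}g_c^{-1}e_cg_c\frac{dz}{z-\eta^c}.
\]

The map $\mathcal F(z)=z^p$ lifts frobenius on the affinoid $\mathcal U:=\{|z^M-1|\geq1\}\subset\mathbb P^1$. Over $\mathcal U$, the frobenius is by construction a rigid analytic, horizontal map from the torsor of paths starting at $t_0$ to its pull-back by $\mathcal F$. Let $g_{\mathcal F}(z)$ be the image of the canonical path. Its coefficients are rigid analytic on $\mathcal U$, and $g_{\mathcal F}(0)=1$ because the principal part of $\mathcal F$ fixes $t_0$. Horizontality means that
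\begin{equation}\label{ode}
dg_{\mathcal F}=(\mathcal F^*\Omega)\,g_{\mathcal F}-g_{\mathcal F}\,(F_*\Omega).
\end{equation}

\subsection{The recursion for the Taylor coefficients}
To remove the powers of $p$, divide each of the letters $e_0,\dots,e_M$ by $p$. This turns $g_c$ into a group-like series $\gamma_c$, and $g_{\mathcal F}$ into a series $\sum_{n\geq0}a(n)z^n$ with $a(0)=1$. A rigid analytic function on an affinoid is bounded, and $\mathcal U$ contains the open unit disc. By Cauchy's inequality,
\begin{equation}\label{bounded}
\sup_n|a(n)[w]|<\infty\qquad\text{for every word }w.
\end{equation}

For $n\in\mathbb N$ put
\[
A_c(n):=\sum_{0\leq m<n}\eta^{cm}a(m),\qquad
B_c(n):=\sum_{\substack{0\leq m<n\\ p\mid n-m}}\eta^{cm}a(m).
\]
We have $z/(z-\eta^c)=-\sum_{m>0}\eta^{-cm}z^m$, and $z^p/(z^p-\zeta^c)$ is the same sum restricted to $p\mid m$. So the coefficient of $z^n\,dz/z$ in (\ref{ode}) gives
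\begin{align}
n\,a(n)&=e_0a(n)-a(n)e_0+b(n),\qquad\text{where}\label{rec}\\
b(n)&:=\sum_{1\leq c\leq M}\eta^{-cn}\big(A_c(n)\gamma_c^{-1}\,e_c\,\gamma_c-e_cB_c(n)\big).\label{b}
\end{align}
We regard $a[w]$, $b[w]$, $A_c[w]$ and $B_c[w]$ as functions of $n\in\mathbb N$. From here on we only use (\ref{bounded})--(\ref{b}) and the fact that the $\gamma_c$ are group-like.

\section{Locally analytic functions on $\mathbb Z_p\times\mathbb Z/M$}

\subsection{Iterated sums}
Let $\mathcal C$ be the algebra of functions $f(x,l)$ from $\mathbb Z_p\times\mathbb Z/M$ to $K$ which are locally analytic in $x$. The diagonal image of $\mathbb N$ is dense, so we identify $f$ with the sequence $f(n):=f(n,n)$. For $l\in\mathbb N$ we have $f(0,l)=\lim_{N\to\infty}f(lq^N)$. The algebra $\mathcal C$ contains $\eta^{cn}$, the characteristic function $1_\rho$ of each class $\rho$ modulo $p$, and $\epsilon(n)n^{-s}$, where $\epsilon:=1-1_0$. It is stable under
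\[
f^{(1)}(x,l):=\frac{f(x,l)-f(0,l)}{x}.
\]
Let $f^{(r)}$ be the $r$-th iterate, with $f^{(0)}=f$. Then $f^{(r)}(0,l)$ is the $r$-th Taylor coefficient of $f(\cdot,l)$ at $0$, so it depends only on the restriction of $f$ to $p\mathbb N$. The operation $f\mapsto f^{(1)}$ kills constants and commutes with multiplication by $\eta^{cn}$. If $f$ vanishes on $p\mathbb N$, then $f^{(r)}(n)=f(n)/n^r$.

The following fact is classical (cf.\ \cite{Am}, \cite[\S5]{U2}). We give a direct proof.

\begin{lemma}\label{sum}
If $f\in\mathcal C$, then $\sum_{0<m<n}f(m)$ and $\sum_{0<m<n,\,p\mid n-m}f(m)$ belong to $\mathcal C$. The first has the value $-f(0,0)$ at $(0,0)$.
\end{lemma}

\begin{proof}
By compactness, $f$ is analytic on all closed discs of some fixed radius. Passing to smaller discs, we find $P=Mp^h$ such that $f(\rho+Py,\rho)=\sum_df_{\rho,d}\,y^d$ for $0\leq\rho<P$ and $y\in\mathbb Z_p$, with $p^{-d}f_{\rho,d}\to0$.

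The polynomial $Q_d(y)=\sum_{0\leq v<y}v^d$ is integer valued of degree $d+1$, so $(d+1)!\,Q_d\in\mathbb Z[y]$. As $v_p((d+1)!)\leq d$, we get $p^dQ_d\in\mathbb Z_p[y]$. Hence $\Phi_\rho:=\sum_df_{\rho,d}Q_d$ is a power series which converges on the closed unit disc. For integers $y\geq0$,
\[
\sum_{0\leq m<\rho+Py}f(m)=\sum_{0\leq\sigma<P}\Phi_\sigma(y)+\sum_{0\leq\sigma<\rho}f(\sigma+Py,\sigma).
\]
The right side is analytic in $y$ and vanishes for $\rho=y=0$. Subtracting $f(0,0)$ gives both claims about the first sum. The second sum equals $\sum_{\rho\bmod p}1_\rho(n)\sum_{0<m<n}(1_\rho f)(m)$.
\end{proof}

{\bf Notation.} For $s,t\geq1$ and $c,c'\in\mathbb Z$, define the following functions of $n$. We write $F^{(r)}(\cdot)$ for $F(\cdot)^{(r)}$. As in \cite{U2}, the labels $n_2$ and $d_2$ record the conditions $p\mid n_2$ and $p\mid n_2-n_1$.
\begin{gather*}
F(s;c):=\sum_{\substack{0<n_1<n\\ p\nmid n_1}}\frac{\eta^{cn_1}}{n_1^s},\qquad
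E(s;c):=\sum_{\substack{0<n_1<n\\ p\nmid n_1,\ p\mid n-n_1}}\frac{\eta^{cn_1}}{n_1^s},\\
F(s,(t);c,c'):=\sum_{0<n_2<n}\eta^{c'n_2}F^{(t)}(s;c)(n_2),\\
F(s,(t);c,c';n_2):=\sum_{\substack{0<n_2<n\\ p\mid n_2}}\eta^{c'n_2}F^{(t)}(s;c)(n_2),\\
F(s,t;c,c';d_2):=\sum_{\substack{0<n_1<n_2<n\\ p\nmid n_1,\ p\mid n_2-n_1}}\frac{\eta^{cn_1+c'n_2}}{n_1^sn_2^t}
=\sum_{0<n_2<n}\eta^{c'n_2}E^{(t)}(s;c)(n_2).
\end{gather*}
The last equality holds because $E(s;c)$ vanishes on $p\mathbb N$. By Lemma \ref{sum} all these functions lie in $\mathcal C$. In particular, the limits
\[
\mathcal X^{(r)}(\cdot):=\lim_{N\to\infty}F^{(r)}(\cdot)(q^N)=F^{(r)}(\cdot)(0,1)
\]
exist. We put $\mathcal X:=\mathcal X^{(0)}$ and, when $M\nmid c$,
\[
L(s;c):=\frac{\mathcal X(s;c)}{1-\eta^c}.
\]

\subsection{The basic identity}

\begin{proposition}\label{key}
For every word $w$, the functions $a[w]$, $b[w]$, $A_c[w]$ and $B_c[w]$ lie in $\mathcal C$. If $u$ is a non-empty word which neither begins nor ends with $e_0$, then for all $t\geq1$ and $l\in\mathbb Z/M$,
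\begin{align}
0&=\sum_{0\leq r<t}(-1)^r\,b[ue_0^{t-1-r}]^{(r)}(0,l),\label{vanish}\\
a[ue_0^{t-1}]&=\sum_{0\leq r<t}(-1)^r\,b[ue_0^{t-1-r}]^{(r+1)}.\label{solve}
\end{align}
\end{proposition}

\begin{proof}
For the empty word the four functions are $0$, $0$, $1$ and $1_0$. Let $w$ be non-empty, and assume the first claim for shorter words. Then $b[w]\in\mathcal C$ by (\ref{b}), and $f:=n\,a[w]\in\mathcal C$ by (\ref{rec}). By (\ref{bounded}),
\[
f(0,l)=\lim_{N\to\infty}lq^N\,a(lq^N)[w]=0\qquad(1\leq l\leq M).
\]
Therefore $a[w]=f^{(1)}\in\mathcal C$, and Lemma \ref{sum} gives $A_c[w],B_c[w]\in\mathcal C$.

Now let $f_t:=n\,a[ue_0^{t-1}]$. We have just seen that $f_t(0,l)=0$ and $a[ue_0^{t-1}]=f_t^{(1)}$. So (\ref{rec}) reads $f_1=b[u]$ and $f_{t+1}=b[ue_0^t]-f_t^{(1)}$. Hence $f_t=\sum_{0\leq r<t}(-1)^rb[ue_0^{t-1-r}]^{(r)}$, and both formulas follow.
\end{proof}

\section{Computation of the depth one part}

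From now on $s\geq1$, and $w_\nu:=e_0^{s-1}e_ke_0^\nu$ for $\nu\geq0$.

\subsection{Computation of $a[w_\nu]$}
The right side of (\ref{rec}) has no terms of depth zero, so $a(n)$ has none for $n\geq1$. Thus (\ref{b}) gives $b[e_k]=\epsilon(n)\eta^{-kn}$ and $b[e_ke_0]=\eta^{-kn}\gamma_k[e_0]$. Applying (\ref{vanish}) with $u=e_k$ and $t=2$, we find $\gamma_k[e_0]=0$ for all $k$.

Since $\gamma_c$ is group-like, it follows that $\gamma_c[e_0^\nu]=\gamma_c[e_0]^\nu/\nu!=0$ for $\nu\geq1$. So $\gamma_c$ and $\gamma_c^{-1}$ have depth zero part $1$, and their depth one parts are opposite. The shuffle relation
\[
0=\gamma_c[e_0]\,\gamma_c[w_\nu]=s\,\gamma_c[e_0w_\nu]+(\nu+1)\gamma_c[w_{\nu+1}]
\]
gives, by induction on $\nu$,
\begin{equation}\label{shuffle}
\gamma_c[w_\nu]=(-1)^\nu\binom{s+\nu-1}{s-1}\gamma_c[e_0^{s+\nu-1}e_k].
\end{equation}
The depth one part of $b$ is now $\epsilon(n)\sum_c\eta^{-cn}e_c$. Inverting $n-\operatorname{ad}(e_0)$ in (\ref{rec}) by the geometric series, we obtain
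\begin{equation}\label{a1}
a[w_\nu]=(-1)^\nu\binom{s+\nu-1}{s-1}\frac{\epsilon(n)\eta^{-kn}}{n^{s+\nu}}.
\end{equation}

\subsection{Computation of $\gamma_j[w_\nu]$ and $a[e_jw_\nu]$}
In (\ref{b}), the coefficient of a word receives one contribution from each of its letters other than $e_0$, that letter playing the role of $e_c$. For $e_jw_\nu$ this gives
\begin{equation}\label{b2}
\begin{split}
b[e_jw_\nu]={}&\eta^{-jn}\big(\gamma_j[w_\nu]-B_j[w_\nu]\big)\\
&+\delta_{\nu,0}\,\eta^{-kn}\big(A_k[e_je_0^{s-1}]-\gamma_k[e_je_0^{s-1}]\big),
\end{split}
\end{equation}
where, by (\ref{a1}),
\begin{align*}
A_k[e_je_0^{s-1}]&=(-1)^{s-1}F(s;k-j),\\
B_j[w_\nu]&=(-1)^\nu\binom{s+\nu-1}{s-1}E(s+\nu;j-k).
\end{align*}

Take $u=e_jw_0$ in Proposition \ref{key}. Since $E$ vanishes on $p\mathbb N$, the identity (\ref{vanish}) for $t=1$ says that
\[
\eta^{(k-j)l}\gamma_j[w_0]+(-1)^{s-1}F(s;k-j)(0,l)
\]
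does not depend on $l$. By Lemma \ref{sum}, $F(s;k-j)(0,0)=0$. Comparing $l=0$ with $l=1$, we get $\gamma_j[w_0]=(-1)^{s-1}L(s;k-j)$ for $j\neq k$. Together with (\ref{shuffle}), this proves the first formula below. The second is (\ref{solve}) with (\ref{b2}) inserted.

\begin{proposition}\label{depthone}
For $j\neq k$, $s,t\geq1$ and $\nu\geq0$, we have
\begin{align}
\gamma_j[w_\nu]={}&(-1)^{s-1}\binom{s+\nu-1}{s-1}L(s+\nu;k-j),\label{g1}\\
a[e_jw_{t-1}]={}&(-1)^{s+t}\eta^{-kn}F^{(t)}(s;k-j)\label{a2}\\
&+(-1)^t\eta^{-jn}\sum_{0\leq r<t}\binom{s+r-1}{s-1}E^{(t-r)}(s+r;j-k).\notag
\end{align}
\end{proposition}

\section{Computation of the depth two part}

\subsection{Computation of $g_i[e_je_0^{s-1}e_ke_0^{t-1}]$}
Let $i\neq j$, $j\neq k$ and $t\geq2$. The contributions of the three letters $e_i$, $e_j$, $e_k$ to (\ref{b}) are
\begin{align*}
b[e_ie_jw_\nu]={}&\eta^{-in}\big(\gamma_i[e_jw_\nu]-B_i[e_jw_\nu]\big)
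+\eta^{-jn}\big(A_j[e_i]-\gamma_j[e_i]\big)\gamma_j[w_\nu]\\
&+\delta_{\nu,0}\,\eta^{-kn}\big(A_k[e_ie_je_0^{s-1}]-A_k[e_i]\gamma_k[e_je_0^{s-1}]+\gamma_k^{-1}[e_ie_je_0^{s-1}]\big).
\end{align*}
Insert this in (\ref{vanish}), with $u=e_ie_jw_0$ and $l=1$. The constants inside the parentheses survive only in the term $r=0$, where $\nu=t-1>0$. So $\gamma_k^{-1}[e_ie_je_0^{s-1}]$ disappears, and the only depth two value left is $\gamma_i[e_jw_{t-1}]$. Writing $\langle f\rangle_r:=f^{(r)}(0,1)$, we obtain
\begin{equation}\label{master}
\begin{split}
\gamma_i[e_jw_{t-1}]={}&\eta^{i-j}\gamma_j[e_i]\gamma_j[w_{t-1}]
-\eta^{i-j}\sum_{0\leq r<t}(-1)^r\gamma_j[w_{t-1-r}]\,\langle A_j[e_i]\rangle_r\\
&+(-1)^t\eta^{i-k}\big\langle A_k[e_ie_je_0^{s-1}]-\gamma_k[e_je_0^{s-1}]A_k[e_i]\big\rangle_{t-1}\\
&+\sum_{0\leq r<t}(-1)^r\langle B_i[e_jw_{t-1-r}]\rangle_r.
\end{split}
\end{equation}

Everything on the right is known. The coefficients of $\gamma_j$ and $\gamma_k$ are given by (\ref{g1}); in particular $\gamma_j[e_i]=L(1;i-j)$ and $\gamma_k[e_je_0^{s-1}]=L(s;j-k)$. By (\ref{a1}), $A_c[e_i]=F(1;c-i)$. Summing (\ref{a2}), with $(i,j,1,s)$ in place of $(j,k,s,t)$, gives
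\begin{align*}
A_k[e_ie_je_0^{s-1}]={}&(-1)^{s+1}F(1,(s);j-i,k-j)\\
&+(-1)^s\sum_{0\leq r<s}F(1+r,s-r;i-j,k-i;d_2).
\end{align*}
Finally, $B_i$ is needed only on $p\mathbb N$. There it is a sum over multiples of $p$, at which the second line of (\ref{a2}) vanishes. Hence
\[
B_i[e_jw_{t-1-r}]=(-1)^{s+t-r}F(s,(t-r);k-j,i-k;n_2)\qquad\text{on }p\mathbb N.
\]
The word $e_jw_{t-1}$ has $s+t$ letters, so substituting in (\ref{master}) proves the theorem.

\begin{theorem}\label{main}
Let $s\geq1$, $t\geq2$, $i\neq j$ and $j\neq k$. Then $p^{-s-t}g_i[e_je_0^{s-1}e_ke_0^{t-1}]$ equals
\begin{align*}
&(-1)^{s-1}\eta^{i-j}\binom{s+t-2}{s-1}\frac{\mathcal X(1;i-j)}{1-\eta^{i-j}}\,\frac{\mathcal X(s+t-1;k-j)}{1-\eta^{k-j}}\\
&+\eta^{i-j}\sum_{0\leq r<t}(-1)^{s+r}\binom{s+t-r-2}{s-1}\frac{\mathcal X(s+t-r-1;k-j)}{1-\eta^{k-j}}\,\mathcal X^{(r)}(1;j-i)\\
&-(-1)^t\eta^{i-k}\,\frac{\mathcal X(s;j-k)}{1-\eta^{j-k}}\,\mathcal X^{(t-1)}(1;k-i)\\
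&-(-1)^{s+t}\eta^{i-k}\,\mathcal X^{(t-1)}(1,(s);j-i,k-j)\\
&+(-1)^{s+t}\eta^{i-k}\sum_{0\leq r<s}\mathcal X^{(t-1)}(1+r,s-r;i-j,k-i;d_2)\\
&+(-1)^{s+t}\sum_{0\leq r<t}\mathcal X^{(r)}(s,(t-r);k-j,i-k;n_2).
\end{align*}
\end{theorem}

\begin{remark}\label{conventions}
This agrees term by term with \cite[Theorem 6.4.3]{U2}. There the summands $r=0$ of our second and last lines are displayed separately, and the rest of the second line is indexed by $r-1$. The two discrepancies mentioned in the introduction are as follows.

(i) In \cite{U2} each sum is multiplied by $p$ raised to the sum of its exponents. This absorbs our factor $p^{s+t}$, provided that $\mathcal X^{(r)}$ carries a further factor $p^r$. That factor is present in the series $S(a,(b),(c);\cdot)$ whose coefficients produce the limits in \cite[\S6.3]{U2}, but it is missing from the definition of $\mathcal X^{(r)}$.

(ii) For $p\nmid n$, the definition in \cite[\S5]{U2} is $f^{(1)}(n)=f(n)/n$. The computation there subtracts $f(0,n)$ for every $n$, as we do; see \cite[\S6.1.2 (vi)]{U2}. Only the fourth line of the theorem depends on this choice. Let $\widetilde F$ and $\widetilde{\mathcal X}$ be the versions without the subtraction at $p\nmid n$. From (\ref{vanish}), (\ref{b2}) and (\ref{g1}) we get, for $M\nmid c$,
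\[
F^{(r)}(s;c)(0,l)=\delta_{r,0}L(s;c)-\binom{-s}{r}\eta^{cl}L(s+r;c).
\]
Since $n^sf^{(s)}(n)=f(n)-\sum_{0\leq r<s}f^{(r)}(0,n)n^r$, it follows that
\[
(F-\widetilde F)(1,(s);c,c')=-L(1;c)F(s;c')+\sum_{0\leq r<s}(-1)^rL(r+1;c)F(s-r;c+c').
\]
With $c=j-i$ and $c'=k-j$, this rewrites the theorem in terms of $\widetilde{\mathcal X}$.

The extra terms cannot be dropped. Take $p=2$, $s=t=2$ and $i,j,k$ distinct. For $m\geq1$ and $M\nmid c$, summing a geometric series shows that $\mathcal X(m;c)\equiv\eta^c/(1+\eta^c)$ modulo $2$, so $L(m;c)$ is a unit. As $\mathcal X^{(1)}(m;c)=m\,\eta^cL(m+1;c)$, we find
\[
(\mathcal X^{(1)}-\widetilde{\mathcal X}^{(1)})(1,(2);j-i,k-j)\equiv\eta^{k-i}L(2;j-i)L(2;k-i)\not\equiv0\pmod 2.
\]
\end{remark}

\end{document}
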